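# A short proof of the Tracy–Widom law at every regular edge of real covariance and MANOVA matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fan and Johnstone proved that, for a real random matrix $X$ and a diagonal, possibly indefinite matrix $T$, the extremal eigenvalue of $X^\top TX$ at each regular edge has a Tracy–Widom limit. We give a short proof of the full theorem. It uses no local law for $X^\top TX$, no rigidity, no optical theorems and no Dyson Brownian motion. The only limit theorem we quote concerns the extreme eigenvalues of a Gaussian white Wishart matrix of aspect ratio 4.

## 1. Introduction

### The theorem

Let $X$ be a real $M\times N$ matrix with independent entries such that
$$M\le C_0N,\qquad \mathbb EX_{\alpha i}=0,\qquad \mathbb EX_{\alpha i}^2=1/N,\qquad \mathbb E|\sqrt N X_{\alpha i}|^p\le C_p\quad(p\ge1).$$
Let $T=\operatorname{diag}(t_1,\dots,t_M)$ be deterministic, with real entries of any sign. Put $\widehat\Sigma=X^\top TX$ and
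$$z_0(m)=-\frac1m+\frac1N\sum_\alpha\frac{t_\alpha}{1+t_\alpha m}.$$
For a real critical point $m_*\neq0$ of $z_0$, set $E_*=z_0(m_*)$ and $\gamma=\sqrt{2/|z_0''(m_*)|}$. Following [FJ], call $E_*$ a *$\tau$-regular edge* if
$$|m_*|<\tau^{-1},\qquad \gamma<\tau^{-1},\qquad |m_*+t_\alpha^{-1}|>\tau\quad\text{whenever }t_\alpha\ne0 .$$
It is a *right* edge if $z_0''(m_*)>0$ and a *left* edge if $z_0''(m_*)<0$. This agrees with the description by endpoints of the deterministic spectral support, because $z_0(m)$ lies outside that support whenever $z_0'(m)>0$ [SC]. The support plays no role in our proof.

Write $\mathrm{TW}_1$ for the GOE Tracy–Widom law and $F_1$ for its distribution function.

**Theorem 1.** *There is $\delta=\delta(\tau,C_0)>0$ such that the following holds as $N\to\infty$, for any sequence of models and $\tau$-regular edges as above.*

*(a) At a right edge, the largest eigenvalue $\lambda_{\max}$ of $\widehat\Sigma$ in $[E_*-\delta,E_*+\delta]$ satisfies $(\gamma N)^{2/3}(\lambda_{\max}-E_*)\Rightarrow \mathrm{TW}_1$.*

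*(b) At a left edge, the smallest eigenvalue $\lambda_{\min}$ in that interval satisfies $(\gamma N)^{2/3}(E_*-\lambda_{\min})\Rightarrow \mathrm{TW}_1$.*

Since the sequence is arbitrary, the convergence is uniform over models with given constants. This is the main theorem of [FJ], where it is also assumed that $\|T\|$ and $N/M$ are bounded.

### Previous work

The real Gaussian white case is due to Johnstone [J] for the largest eigenvalue; see [FS, Ma] for the smallest. For complex Gaussian $X$ and positive $T$, El Karoui [EK] and Onatski [O] treated the largest eigenvalue, and Hachem, Hardy and Najim [HHN] treated every regular edge. For real $X$ and positive $T$, Lee and Schnelli [LS] treated the largest eigenvalue. Universality in the entry distribution was proved in [BPZ, KY].

To my knowledge, the proof in [FJ], which extends that of [LS], is the only previous proof covering real $X$, indefinite $T$ and all regular edges. Other methods have appeared since. For the largest eigenvalue, Schnelli and Xu [SX] obtain convergence rates by Green function comparison, while Ding and Yang [DY] and Chen and Lyu [CL] use Dyson Brownian motion. All three start from a local law. Bourgade and Huang [BH] characterize the Airy process by its loop equations. That route rests on a long uniqueness proof, and the equations are typically verified using a local law.

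### What is new

The contribution is the proof, which rests on three observations.

1. In a suitable coordinate $u$ for $t_\alpha$, adding a row changes an edge statistic by $c_2u^2+c_3u^3$ and a negligible error. Matching two power sums cancels these terms, so $c_2$ and $c_3$ never have to be computed.
2. The statistic can carry a cutoff that supplies the resolvent bounds needed for this expansion. The intermediate matrices in the comparison need not have a regular edge.
3. The comparison keeps track of the index of the edge eigenvalue. Applying it to a second matrix and using interlacing excludes eigenvalues beyond the edge.

| Ingredient of [FJ] | Replacement here |
|---|---|
| Local law for indefinite $T$ and its stability analysis | A cutoff, and the short Lemmas 6 and 8 |
| Decoupling lemma, optical theorems and sum rules | One Taylor expansion (Lemma 4) |
| Interpolating sequence that preserves regularity | Random sampling (Proposition 5) |
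| Concentration theorem for the edge eigenvalue | Interlacing (Section 8) |

Several ideas are borrowed. The replacement method is Lindeberg's. It was applied to whole sample vectors in [PY] and to the entries of $T$ in [FJ]. Cutoffs inside the test function appear in [TV], and smoothing the eigenvalue count below the spacing scale appears in [EYY]. The linearization in Lemma 6 is that of [LS, KY]. The moment bound in Lemma 8 follows the idea of [BMP].

### Quoted results

Call a real random vector *standard* if its entries are independent, centered, of variance one, and have $p$-th absolute moments at most $C_p$. We enlarge the $C_p$ so that $\mathcal N(0,\mathrm{Id})$ is standard. We use two classical facts.

**(Q)** [BS, Lemma B.26]. If $x,y$ are independent standard vectors and $B$ is a deterministic complex matrix, then for every $p\ge1$,
$$\|x^\top Bx-\operatorname{Tr}B\|_{L^p}+\|x^\top By\|_{L^p}\le C_p'\|B\|_{\rm HS}.$$
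The bilinear bound is the quadratic one applied to the vector $(x,y)$.

**(W)** Let $W$ be $n\times4n$ with independent $\mathcal N(0,1)$ entries. The eigenvalues of $WW^\top$ have joint density proportional to
$$\prod_{i<j}|\mu_i-\mu_j|\prod_j\mu_j^{(3n-1)/2}e^{-\mu_j/2}$$
on $(0,\infty)^n$ [Mu, §3.2]. By [FS, Theorems I.1.1 and I.1.2],
$$\frac{\mu_{\max}-9n}{(81n/2)^{1/3}}\Rightarrow\mathrm{TW}_1,\qquad \frac{n-\mu_{\min}}{(n/2)^{1/3}}\Rightarrow\mathrm{TW}_1 .$$

## 2. A change of variables

We identify scalars with multiples of the identity. Eigenvalues are numbered in decreasing order, with $\lambda_0=+\infty$ and $\lambda_j=-\infty$ when $j$ exceeds the dimension. Cube roots are real.

A *list* is a finite sequence $\mathbf u=(u_1,\dots,u_M)$ in $\mathbb R\setminus\{-1\}$. Put
$$a(u)=\frac u{1+u},\qquad p_j(\mathbf u)=\sum_\alpha u_\alpha^j,\qquad k(\mathbf u)=\#\{\alpha:u_\alpha<-1\}.$$
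For independent standard vectors $x_\alpha\in\mathbb R^N$, which we call rows, define
$$A_N(\mathbf u)=\sum_\alpha\big(a(u_\alpha)\,x_\alpha x_\alpha^\top-u_\alpha\big)-N,\qquad \kappa=N+p_3(\mathbf u).$$

**Theorem 2.** *Fix $K\ge2$ and suppose that*
$$M\le KN,\qquad \max_\alpha|u_\alpha|\le K,\qquad p_2(\mathbf u)=N,\qquad|\kappa|\ge N/K. \tag{1}$$
*Write $A=A_N(\mathbf u)$ and $k=k(\mathbf u)$.*

*(a) If $\kappa>0$, then $\lambda_{k+1}(A)/\kappa^{1/3}\Rightarrow\mathrm{TW}_1$. If $\kappa<0$, then $\lambda_k(A)/\kappa^{1/3}\Rightarrow\mathrm{TW}_1$.*

*(b) There is $c=c(K)>0$ such that, with probability tending to one, $\lambda_k(A)>cN$ if $\kappa>0$, and $\lambda_{k+1}(A)<-cN$ if $\kappa<0$.*

*Proof that Theorem 2 implies Theorem 1.* Let $x_\alpha^\top$ be the rows of $\sqrt NX$, and put
$$u_\alpha=\frac{-m_*t_\alpha}{1+m_*t_\alpha}.$$
Then $u_\alpha\ne-1$, $|u_\alpha|\le\tau^{-2}$ and $a(u_\alpha)=-m_*t_\alpha$. Evaluating $z_0$ and its first two derivatives at $m_*$ gives
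$$N+p_1=-Nm_*E_*,\qquad p_2=N,\qquad \kappa=-\tfrac12Nm_*^3z_0''(m_*).$$
Since $|u_\alpha|\le|m_*|/\tau$, the equation $p_2=N$ gives $|m_*|\ge\tau/\sqrt{C_0}$. Hence (1) holds with $K=K(\tau,C_0)$. Moreover,
$$A=-Nm_*(\widehat\Sigma-E_*),\qquad A/\kappa^{1/3}=\pm(\gamma N)^{2/3}(\widehat\Sigma-E_*),$$
with the plus sign at a right edge and the minus sign at a left edge.

By passing to subsequences we may assume that $\kappa$ has constant sign. Take $\delta=c\tau$. By (a), the eigenvalue named there corresponds, with probability tending to one, to an eigenvalue of $\widehat\Sigma$ in $[E_*-\delta,E_*+\delta]$. By (b), the next larger eigenvalue of $A/\kappa^{1/3}$, if there is one, corresponds to a point outside this interval. ∎

From now on, constants may depend on $K$ and the moment bounds, and $N$ is large. We fix
$$\eta=N^{3/10},\qquad z=E+i\eta,$$
where the real number $E$ will be chosen in Section 7. The exponent is chosen so that $N^{1/4}\ll\eta\ll N^{1/3}$. We use the same $z$ for auxiliary matrices of other dimensions.

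## 3. A smooth formula for the eigenvalue count

Let $A$ be any real symmetric matrix, with eigenvalues $\lambda_j$, and let $k$ be an integer. For $\operatorname{Im}\zeta>0$ put
$$L_A(\zeta)=\sum_j\log(\zeta-\lambda_j)-\zeta,\qquad h_A(\zeta)=L_A'(\zeta)=\operatorname{Tr}(\zeta-A)^{-1}-1 .$$
All logarithms are principal. Define
$$\Theta(A,k)=\operatorname{Im}L_A(z)-\pi k,\qquad Y(A)=\eta\,h_A(z),\qquad \mathcal C(A,k)=\#\{j:\lambda_j>E\}-k .$$

**Lemma 3.**

1. *If $g(\zeta)=\sum_jw_j/(\zeta-\lambda_j)-1$ with $w_j\ge0$, then $|g(\zeta)|\le2|g(z)|$ for $|\zeta-z|\le\eta/2$.*
2. *A symmetric rank-one perturbation of $A$, or the deletion of a row and the matching column, changes $Y$ by at most $\pi$.*
3. $\|(z-A)^{-1}\|_{\rm HS}^2\le|Y|/\eta^2$.
4. $|\Theta-\pi\mathcal C|\le4|Y|$.

*Proof.* For part 1, we have $|\zeta-\lambda_j|\ge|z-\lambda_j|/2$. Hence
$$|g(\zeta)-g(z)|\le\eta\sum_jw_j|z-\lambda_j|^{-2}=|\operatorname{Im}g(z)|.$$

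For part 2, write $\operatorname{Tr}(z-A)^{-1}=\int_{\mathbb R}\#\{j:\lambda_j>t\}\,(z-t)^{-2}dt$. By interlacing the count changes by at most one, and $\int|z-t|^{-2}dt=\pi/\eta$.

In part 3 the left side equals $|\operatorname{Im}Y|/\eta^2$.

For part 4, let $\theta_j=\arg(z-\lambda_j)-\pi\mathbf 1_{\{\lambda_j>E\}}\in[-\pi/2,\pi/2]$. Then
$$\Theta-\pi\mathcal C=\sum_j\theta_j-\eta,\qquad Y=\sum_je^{-i\theta_j}\sin\theta_j-\eta .$$
For $|\theta|\le\pi/2$ we have $|\theta-\sin\theta\cos\theta|=\int_0^{|\theta|}2\sin^2t\,dt\le\pi\sin^2\theta$. Therefore $|\Theta-\pi\mathcal C|\le|\operatorname{Re}Y|+\pi|\operatorname{Im}Y|\le4|Y|$. ∎

Fix a smooth $\chi:\mathbb C\to[0,1]$ with $\chi(0)=1$ and $\chi(Y)=0$ for $|Y|\ge1/4$. For a set $\mathcal S\subset\mathbb Z$, the statistic we compare is
$$\mathcal F(A,k)=\mathbf 1_{\{\mathcal C(A,k)\in\mathcal S\}}\,\chi(Y(A)).$$
Despite the indicator, it is a smooth function of $(\Theta,Y)$. Take a smooth bump $\psi_0$ equal to $1$ on $[-1,1]$ and supported in $(-\pi/2,\pi/2)$, and set $\psi=\sum_{j\in\mathcal S}\psi_0(\cdot-\pi j)$. Lemma 3(4) gives the exact identity
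$$\mathcal F=\psi(\Theta)\,\chi(Y). \tag{2}$$

## 4. Adding one row

**Lemma 4.** *Let $A$ be a deterministic real symmetric matrix of any dimension, $k$ an integer, and $x$ a standard vector. For $u\in[-K,K]\setminus\{-1\}$ put*
$$A_u=A+a(u)xx^\top-u,\qquad f(u)=\mathcal F(A_u,\,k+\mathbf 1_{\{u<-1\}}).$$
*There are numbers $c_2=O(\eta^{-2})$ and $c_3=O(\eta^{-3})$, independent of $u$, such that*
$$\mathbb Ef(u)=f(0)+c_2u^2+c_3u^3+O(\eta^{-4}). \tag{3}$$
*The bounds are uniform in $A$, $k$, $E$ and the dimension. If $|Y(A)|>4$, then $f$ vanishes identically.*

*Proof.* If $f(u)\ne0$, then $|Y(A_u)|<1/4$. Lemma 3(1) gives $|Y(A_u+u)|\le1/2$, and Lemma 3(2) then gives $|Y(A)|<4$. This proves the last assertion, so assume $|Y(A)|\le4$.

Write $h=h_A$, and put
$$\xi(\zeta)=x^\top(\zeta-A)^{-1}x-1,\qquad \rho=\eta^{-1}+|\xi(z)| .$$
Then $\mathbb E\xi=h$. By (Q) and Lemma 3(3), $\mathbb E\rho^4\le C\eta^{-4}$.

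By Lemma 3(1), we have $|h|\le8/\eta$ and $|\xi|\le2\rho$ on the disc $|\zeta-z|\le\eta/2$. Hence the function
$$D(u,\zeta)=L_A(\zeta+u)-L_A(\zeta)+\log\big(1-u\,\xi(\zeta+u)\big)$$
is analytic and bounded by $3$ for complex $|u|\le1/(4\rho)$ and $|\zeta-z|\le\eta/4$.

For real $u\neq-1$, the rank-one determinant formula gives
$$L_{A+a(u)xx^\top}(\zeta)-L_A(\zeta)=\log\frac{1-u\,\xi(\zeta)}{1+u}.$$
The branch is correct because the fraction is either identically $1$ or never real, and both sides vanish at infinity. If $u<-1$ and $x\ne0$, then $1-u\xi$ lies in the lower half-plane, so division by $1+u$ increases its argument by $\pi$. In $\Theta$ this is cancelled by the increase of $k$. (If $x=0$, then $\rho>1$, so $u<-1$ is outside the range considered.) Thus, for real $|u|\le1/(4\rho)$ in the domain of $f$,
$$f(u)=\psi\big(\Theta(A,k)+\operatorname{Im}D(u,z)\big)\;\chi\big(Y(A)+\eta\,\partial_\zeta D(u,z)\big). \tag{4}$$

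By Cauchy's estimates, the $j$-th derivative of the right side is $O(\rho^j)$ for $|u|\le1/(8\rho)$ and $j\le4$. Its Taylor coefficients $f_j$ at $0$ therefore satisfy $|f_j|\le C\rho^j$ and
$$|f(u)-f(0)-f_1u-f_2u^2-f_3u^3|\le C\rho^4u^4 .$$
This inequality also holds for $|u|>1/(8\rho)$, simply because $0\le f\le1$.

Finally, $\partial_uD(0,\zeta)=h(\zeta)-\xi(\zeta)$. So $f_1$ is a deterministic real-linear function of $h(z)-\xi(z)$ and $h'(z)-\xi'(z)$, and $\mathbb Ef_1=0$. Taking expectations gives (3) with $c_j=\mathbb Ef_j$. ∎

## 5. Gaussian rows: only $\kappa$ matters

In this section the rows are Gaussian. Put $\Phi_d(\mathbf u)=\mathbb E\mathcal F(A_d(\mathbf u),k(\mathbf u))$. This is a symmetric function of the list, and appending zeros does not change it.

**Proposition 5.** *Let $\mathbf u,\mathbf v$ be lists in $[-K,K]$ of length $O(N)$, and let $d,d'=O(N)$ be dimensions. Suppose that*
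$$p_2(\mathbf u)-d=p_2(\mathbf v)-d'+O(1),\qquad p_3(\mathbf u)+d=p_3(\mathbf v)+d'+O(1).$$
*Then $\Phi_d(\mathbf u)-\Phi_{d'}(\mathbf v)=O(N^{-1/10})$, uniformly in $E$.*

*Proof.* **Equal dimensions.** Suppose $d=d'$, and pad the lists with zeros to a common length $M$. Apply Lemma 4 conditionally on all rows but one. It shows that $\Phi_d$ has an expansion of the form (3) in each coordinate, with coefficients depending on the other coordinates. In particular, changing one coordinate from $t$ to $t'$ changes $\Phi_d$ by $O(\eta^{-2}|t-t'|+\eta^{-4})$.

Let $\mathbf U=(U_1,\dots,U_M)$ consist of independent uniform samples from the list $\mathbf u$. After sorting both lists,
$$\mathbb E\sum_\alpha|U_{(\alpha)}-u_{(\alpha)}|=\int_{-K}^K\mathbb E\,\big|\#\{\alpha:U_\alpha\le t\}-\#\{\alpha:u_\alpha\le t\}\big|\,dt\le K\sqrt M,$$
because the difference of the two counts is a centered binomial variable. By symmetry of $\Phi_d$,
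$$\mathbb E\Phi_d(\mathbf U)-\Phi_d(\mathbf u)=O(\sqrt M\eta^{-2}+M\eta^{-4})=O(N^{-1/10}).$$
The same holds for an independent sample $\mathbf V$ from $\mathbf v$.

Now replace $U_\alpha$ by $V_\alpha$, one index at a time. Their second and third moments differ by $O(1/M)$. By (3), each replacement costs $O(\eta^{-2}/M+\eta^{-4})$. The total cost is $O(N^{-1/5})$.

**Unequal dimensions.** We claim that
$$\lim_{t\downarrow-1}\Phi_{d+1}(\mathbf u,t)=\Phi_d(\mathbf u). \tag{5}$$
By rotation invariance, we may take the new row along the last coordinate axis. As $t\downarrow-1$, we have $a(t)\to-\infty$. The last diagonal entry of $A_{d+1}(\mathbf u,t)$ then tends to $-\infty$, the other entries stay bounded, and the upper-left $d\times d$ block tends to a copy of $A_d(\mathbf u)$. So $d$ eigenvalues converge to those of this copy. The remaining eigenvalue tends to $-\infty$, and its contributions to $\Theta$ and $Y$ tend to zero. Now (2) and bounded convergence give (5).

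Suppose $d<d'$. Use (5) $d'-d$ times, each time choosing $t\in(-1,-1+1/N)$ so that the error is at most $N^{-2}$. Altogether, the quantities $p_2-\text{dimension}$ and $p_3+\text{dimension}$ change by $O(1)$. We are back in the case of equal dimensions. ∎

## 6. General rows

This section is needed only for non-Gaussian $X$. We first show that a bound on $Y$ controls the entries of the resolvent.

**Lemma 6.** *Let $\mathbf u$ be a list in $[-K,K]$ of length at most $KN$, with at least two nonzero entries. Let $A=A_N(\mathbf u)$, $|E|\le\sqrt N$ and $R=(z-A)^{-1}$. Outside an event of probability $O(N^{-2})$, the bound $|Y(A)|\le4$ implies*
$$\max_{i,j}|NR_{ij}-\delta_{ij}|\le CN^{-1/5}. \tag{6}$$

*Proof.* Discard the zero entries of $\mathbf u$. Let $W$ have rows $x_\alpha^\top$, and put $U=\operatorname{diag}(u_\alpha)$ and $w=z+N+p_1$. Since $1/a(u)=1+1/u$, the matrix $R$ is the upper-left block of the inverse of
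$$\mathcal H=\begin{pmatrix}w&W^\top\\ W&1+U^{-1}\end{pmatrix}.$$
Every principal submatrix of $\mathcal H$ is invertible, since $w\notin\mathbb R$ and $1+U^{-1}$ is real, diagonal and invertible.

Let $I$ be a pair of column indices of $W$, and $J$ a pair of row indices. Let $G$ be the lower-right block of the inverse of $\mathcal H$ with $I$ removed. Let $\widetilde A$ be obtained from $A-\sum_{\alpha\in J}a(u_\alpha)x_\alpha x_\alpha^\top$ by deleting the rows and columns in $I$. Write $W_I$ for the two columns of $W$ indexed by $I$, and $V=W_{J,I^c}$. Schur's formula gives two identities between $2\times2$ matrices:
$$(R_{II})^{-1}=w-W_I^\top GW_I,\qquad (G_{JJ})^{-1}=U_{JJ}^{-1}-\Xi,\quad\text{where }\ \Xi=V(z-\widetilde A)^{-1}V^\top-1 .$$

If $|Y(A)|\le4$, then $|Y(\widetilde A)|\le17$ by Lemma 3(2). The matrix $\widetilde A$ is independent of $V$. So (Q), Lemma 3(3) and Markov's inequality give, for every $p$,
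$$\mathbb P\big(|Y(\widetilde A)|\le17,\ \|\Xi\|>N^{-1/4}\big)=O_p(N^{-p/20}).$$
Discard these events for all $I$ and $J$. Then $|Y(A)|\le4$ implies
$$G_{JJ}=(1-U_{JJ}\Xi)^{-1}U_{JJ}=U_{JJ}+O(N^{-1/4})$$
for every $J$. Consequently
$$\operatorname{Tr}G=p_1+O(N^{3/4}),\qquad\|G\|_{\rm HS}=O(N^{3/4}). \tag{7}$$

The matrix $G$ is independent of $W_I$. By (Q), the event that (7) holds and $\|W_I^\top GW_I-p_1\|>N^{4/5}$ has probability $O_p(N^{-p/20})$. Discard these events too. We obtain $(R_{II})^{-1}=N+O(N^{4/5})$ for every $I$, which gives (6). We discarded $O(N^4)$ events, so $p=120$ suffices. ∎

**Proposition 7.** *Assume (1) and $|E|\le\sqrt N$. Replacing all rows by Gaussian ones changes $\mathbb E\mathcal F(A_N(\mathbf u),k(\mathbf u))$ by $O(N^{-1/5})$.*

*Proof.* It suffices to show that replacing one row $x$ costs $O(N^{-6/5})$. Condition on the other rows. Let $A$ be the matrix of the list with this entry removed, and use the notation of Lemma 4.

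If $|Y(A)|>4$, the cost is zero. Otherwise we may assume (6), at a cost of $O(N^{-2})$. Since $\eta^{-4}=N^{-6/5}$, it remains to show that $\mathbb Ef_2$ and $\mathbb Ef_3$ change by $O(N^{-6/5})$.

By (6), the entries of $\operatorname{Re}R$ are $O(N^{-1})$ and those of $\operatorname{Im}R$ are $O(N^{-6/5})$. For $r\ge1$, the spectral theorem and Cauchy–Schwarz give
$$|\eta^r(R^{r+1})_{ij}|\le|\operatorname{Im}R_{ii}|^{1/2}|\operatorname{Im}R_{jj}|^{1/2}=O(N^{-6/5}).$$
Call the following quantities *small*:

- $\operatorname{Im}\xi(z)$, and the real and imaginary parts of $\eta^r\xi^{(r)}(z)$ for $1\le r\le3$. Each is a form $x^\top Bx$ with $\max|B_{ij}|=O(N^{-6/5})$.
- The real and imaginary parts of $\eta^rh^{(r)}(z)$ for $0\le r\le3$. These do not depend on $x$, and by Cauchy's estimates they are $O(\eta^{-1})=O(N^{-1/5})$.

We have
$$D=u(h-\xi)+u^2\Big(\frac{h'}2-\xi'-\frac{\xi^2}2\Big)+u^3\Big(\frac{h''}6-\frac{\xi''}2-\xi\xi'-\frac{\xi^3}3\Big)+\cdots .$$
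So by (4), $f_2$ and $f_3$ are polynomials in $x^\top(\operatorname{Re}R)x$ and the small quantities. Their degrees and coefficients are bounded and do not depend on $x$ or its law.

Every monomial contains a small factor. Indeed, $D$ enters (4) only through $\operatorname{Im}D$ and $\eta\,\partial_\zeta D$. The only terms of $D$ that involve neither $h$ nor a derivative are the powers $\xi^j$. For these, $\operatorname{Im}(\xi^j)$ contains the factor $\operatorname{Im}\xi$, and $\eta\,\partial_\zeta(\xi^j)$ contains the factor $\eta\xi'$.

Expand a monomial containing $q$ quadratic forms as a sum over $2q$ indices. Each summand has coefficient $O(N^{-q-1/5})$. Its expectation can depend on the law of $x$ only if every index occurs at least twice and some index occurs at least three times. There are $O(N^{q-1})$ such summands. Hence the expectation changes by $O(N^{-6/5})$. ∎

## 7. The reference matrix and Theorem 2(a)

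Assume (1). Set
$$(v,n)=\begin{cases}(2,\ \lceil\kappa/12\rceil)&\text{if }\kappa>0,\\ (-2,\ \lceil|\kappa|/4\rceil)&\text{if }\kappa<0,\end{cases}$$
and let $\mathbf v$ consist of $n$ copies of $v$. Then $n\asymp N$ and
$$p_2(\mathbf v)=4n,\qquad 4n+p_3(\mathbf v)=\kappa+O(1). \tag{8}$$
Let $A^\circ=A_{4n}(\mathbf v)$ with Gaussian rows, and let $k^\circ=k(\mathbf v)$. With $W$ as in (W),
$$(A^\circ,k^\circ)=\begin{cases}\big(\tfrac23(W^\top W-9n),\ 0\big)&\text{if }\kappa>0,\\ \big(2(W^\top W-n),\ n\big)&\text{if }\kappa<0.\end{cases}$$
Thus (W) says exactly that the conclusion of Theorem 2(a) holds for $(A^\circ,k^\circ)$. We now check that the cutoff has little effect on this matrix, for most $E$.

**Lemma 8.** *Let $\sigma=N^{1/3}$. For each fixed $H\ge1$,*
$$\int_{-H\sigma}^{H\sigma}\mathbb E|Y(A^\circ)|\,dE\le C_H\,\eta\log N .$$

*Proof.* Write $h=h_{A^\circ}$. We first show that
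$$\mathbb E|h(i\sigma)|\le C/\sigma. \tag{9}$$
Put $a=a(v)$, $s_*=1/(1+v)\in\{1/3,-1\}$ and $w=n/s_*^2+i\sigma/a$. Then
$$n/w=s_*^2+O(\sigma^{-2}),\qquad 3s_*^2-1=-2s_*,\qquad s_*+3s_*^2=a. \tag{10}$$
With $\mu_j$ as in (W), let
$$s=\sum_j(w-\mu_j)^{-1},\qquad s_2=\sum_j(w-\mu_j)^{-2},\qquad\omega=s-s_* .$$
Since $W^\top W$ has $3n$ zero eigenvalues,
$$h(i\sigma)=a^{-1}(s+3n/w)-1=\omega/a+O(\sigma^{-2}).$$

Let $\varrho$ be the density in (W), and put $\beta(\mu)=(w-\mu)^{-1}-w^{-1}$. The density is locally Lipschitz, vanishes on the boundary and decays exponentially. Hence $\sum_j\int\partial_j\big(\beta(\mu_j)\,\bar\omega^2\varrho\big)=0$. We expand this identity using
$$\sum_{i<j}\frac{\beta(\mu_i)-\beta(\mu_j)}{\mu_i-\mu_j}=\frac{s^2-s_2}2,\qquad\sum_j\frac{\beta(\mu_j)}{\mu_j}=\frac sw .$$
The result is
$$\mathbb E\Big[\bar\omega^2\Big(s^2+\Big(\frac{3n-1}w-1\Big)s+\frac nw+s_2\Big)\Big]=-4\,\mathbb E\Big[\bar\omega\sum_j\frac{\beta(\mu_j)}{(\bar w-\mu_j)^2}\Big].$$
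Here $|\beta|\le C/\sigma$ and $\sum_j|w-\mu_j|^{-2}=|\operatorname{Im}\omega|/\operatorname{Im}w\le C|\omega|/\sigma$. By (10), the factor multiplying $\bar\omega^2$ is $\omega^2+O(|\omega|/\sigma+\sigma^{-2})$. Therefore
$$\mathbb E|\sigma\omega|^4\le C\,\mathbb E|\sigma\omega|^3+C\,\mathbb E|\sigma\omega|^2 .$$
These moments are finite, so Hölder's inequality gives $\mathbb E|\sigma\omega|^4\le C$. This proves (9).

Next, for $|E|\le H\sigma$ and with $\lambda_j$ the eigenvalues of $A^\circ$,
$$|h(z)-h(i\sigma)|\le C_H\,\sigma\sum_j|z-\lambda_j|^{-1}|i\sigma-\lambda_j|^{-1}.$$
Treating $|\lambda|\le2H\sigma$ and $|\lambda|>2H\sigma$ separately, we find for every real $\lambda$ that
$$\int_{-H\sigma}^{H\sigma}\frac{dE}{|E+i\eta-\lambda|}\le\frac{C_H\,\sigma\log N}{|i\sigma-\lambda|}.$$
Since $\sum_j|i\sigma-\lambda_j|^{-2}\le|h(i\sigma)|/\sigma$, it follows that
$$\int_{-H\sigma}^{H\sigma}|h(z)|\,dE\le C_H\,\sigma|h(i\sigma)|\log N.$$
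Multiply by $\eta$ and apply (9). ∎

*Proof of Theorem 2(a).* Fix $y\in\mathbb R$. By Lemma 8 there is a deterministic $E$ within distance $\sqrt{\eta\sigma}$ of $y\kappa^{1/3}$ such that
$$\mathbb E|Y(A^\circ)|\le C\sqrt{\eta/\sigma}\,\log N\to0 .$$
For this choice, $E/\kappa^{1/3}\to y$ and $\chi(Y(A^\circ))\to1$ in probability. By Propositions 5 and 7 and (8),
$$\mathbb P(\mathcal C(A,k)\in\mathcal S)\ge\mathbb E\mathcal F(A,k)=\mathbb E\mathcal F(A^\circ,k^\circ)+o(1)=\mathbb P(\mathcal C(A^\circ,k^\circ)\in\mathcal S)+o(1).$$
The same bound for $\mathbb Z\setminus\mathcal S$ gives the reverse inequality. So the two probabilities differ by $o(1)$.

If $\kappa>0$, apply this to the event $\{\mathcal C\le0\}=\{\lambda_{k+1}\le E\}$. If $\kappa<0$, apply it to $\{\mathcal C\ge0\}=\{\lambda_k>E\}$. In both cases the probability for the reference matrix tends to $F_1(y)$. Since $y$ is arbitrary and $F_1$ is continuous, monotonicity of distribution functions gives the claim. ∎

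## 8. The gap: Theorem 2(b)

We add a small proportion of rows to create an edge of the opposite orientation just beyond the given one. Then we apply part (a) to the new edge.

Define
$$Z(b)=\frac Nb+\sum_\alpha\frac{u_\alpha}{1-(b-1)u_\alpha}.$$
Then $Z(1)=N+p_1$, $Z'(1)=0$ and $Z''(1)=2\kappa$. Also $Z'''=O(N)$ on a neighborhood of $1$ that depends only on $K$.

Let $\varepsilon=\varepsilon(K)>0$ be small, and put $r=-\varepsilon\operatorname{sgn}\kappa$ and $b=1+r$. Write $\approx$ for equality up to a factor $1+O(\varepsilon)$ for large $N$, with an implied constant depending only on $K$. Since $|\kappa|\ge N/K$,
$$Z(b)-Z(1)\approx\kappa r^2,\qquad Z'(b)\approx2\kappa r<0,\qquad Z''(b)\approx2\kappa .$$
Let $\ell=\lceil r^2|Z'(b)|/16\rceil$. Define $d$, with the same sign as $r$, by $\ell=-d^2Z'(b)$. Then $d\approx r/4$.

Let $\tilde{\mathbf u}$ consist of the numbers $\tilde u_\alpha=bu_\alpha/(1-ru_\alpha)$ together with $\ell$ copies of $b/d$. Direct substitution gives
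$$\begin{aligned}
N+p_1(\tilde{\mathbf u})&=b\,\big(Z(b)-dZ'(b)\big),\\
p_2(\tilde{\mathbf u})-N&=b^2\big(Z'(b)+\ell/d^2\big)=0,\\
\tilde\kappa:=N+p_3(\tilde{\mathbf u})&=b^3\big(Z''(b)/2-Z'(b)/d\big)\approx-7\kappa .
\end{aligned}$$
So $\tilde{\mathbf u}$ satisfies (1) with a larger constant, and $\tilde\kappa$ and $\kappa$ have opposite signs.

Keep the original rows and take the $\ell$ new rows to be independent Gaussians. Since $a(\tilde u_\alpha)=b\,a(u_\alpha)$ and $a(b/d)=b/(b+d)>0$, we have
$$b^{-1}A_N(\tilde{\mathbf u})=A+P-\Delta,$$
where $P$ is positive semidefinite of rank at most $\ell$, and
$$\Delta=Z(b)-dZ'(b)-Z(1)\approx\kappa\varepsilon^2/2 .$$
Finally, $1+\tilde u_\alpha=(1+u_\alpha)/(1-ru_\alpha)$ has the same sign as $1+u_\alpha$.

If $\kappa>0$, then $b/d<-1$, so $k(\tilde{\mathbf u})=k+\ell$, and $\tilde\kappa<0$. Interlacing and part (a) give
$$\lambda_k(A)\ge\lambda_{k+\ell}(A+P)=\Delta+O_{\mathbb P}(N^{1/3}).$$
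If $\kappa<0$, then $b/d>0$, so $k(\tilde{\mathbf u})=k$, and $\tilde\kappa>0$. Positivity of $P$ and part (a) give
$$\lambda_{k+1}(A)\le\lambda_{k+1}(A+P)=\Delta+O_{\mathbb P}(N^{1/3}).$$
Thus (b) holds with $c=\varepsilon^2/(4K)$. This completes the proofs of Theorems 2 and 1. ∎
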